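\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfw}{\mathbf{w}}

\begin{document}

\title{A short proof of rigidity for Jacobian Poisson fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Tang, Wang and Zhang
on the automorphisms and the Dixmier property of the Poisson algebras
and fields defined by a nonsingular ternary form of degree at least
five. One argument treats the polynomial ring and all the level
surfaces of the form, and it requires no classification of valuations
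or filtrations.
\end{abstract}

\maketitle

\section*{Introduction}

A ternary form $\Omega$ defines a Poisson bracket on affine
three-space and on each level surface of $\Omega$. For nonsingular
cubics, the automorphisms of the resulting Poisson polynomial rings
were found in \cite{MTU}. For nonsingular forms of degree at least
five, Huang, Tang, Wang and Zhang \cite{HTWZ1} showed that even the
fraction fields have only linear automorphisms. They deduced this
from their theory of Poisson valuations, which has since been applied
to Nambu--Poisson algebras \cite{HTWZ2}, to rational function fields
\cite{GZ}, and to tensor products \cite{HNTWWZ, Na}.

This paper gives a direct proof. The images of the three generators
under a homomorphism satisfy three bracket equations. If these images
had a pole, a term of degree greater than one, or a constant term,
the equations would produce a nonzero critical point of $\Omega$.

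\subsection{Definitions}
The base field $\kk$ has characteristic zero and need not be
algebraically closed. Algebras and homomorphisms are over $\kk$, and
$Q(B)$ is the fraction field of a domain $B$. The indices $(i,j,k)$
in a formula containing all three run over the cyclic permutations of
$(1,2,3)$.

\begin{construction}
\label{con}
Let $A=\kk[x_1,x_2,x_3]$, let $\Omega\in A$ be a form of degree
$d\geq 3$, and put $\Omega_k=\partial\Omega/\partial x_k$. We always
assume that $\Omega$ is an {\it i.s.\ potential}, which means that
$A/(\Omega_1,\Omega_2,\Omega_3)$ is finite-dimensional.
\begin{enumerate}
\item[(1)]
$A_\Omega$ is the algebra $A$ with the Poisson bracket
$\{a,b\}=(\nabla a\times\nabla b)\cdot\nabla\Omega$. Thus
$\{x_i,x_j\}=\Omega_k$, and $\Omega$ is central.
\item[(2)]
$P_{\Omega-\xi}:=A_\Omega/(\Omega-\xi)$ for $\xi\in\kk$, and
$P_\Omega:=P_{\Omega-0}$.
\item[(3)]
Writing $x$ for the column with entries $x_1,x_2,x_3$, we set
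$$G_\Omega:=\{M\in GL_3(\kk)\mid \Omega(Mx)=\det(M)\,\Omega(x)\}.$$
Let $G(B)=G_\Omega$ if $B$ is $A_\Omega$ or $P_\Omega$, and let
$G(B)=G_\Omega\cap SL_3(\kk)$ if $B=P_{\Omega-\xi}$ with $\xi\neq0$.
\end{enumerate}
\end{construction}

\begin{definition}
\label{deftriple}
An {\it $\Omega$-triple} in a Poisson algebra $R$ is an element
$f=(f_1,f_2,f_3)$ of $R^3$ such that
\begin{equation}
\label{Etriple}\tag{E0.2.1}
\{f_i,f_j\}=\Omega_k(f)\qquad\text{for all }(i,j,k).
\end{equation}
Equivalently, $x\mapsto f$ is a Poisson homomorphism $A_\Omega\to R$.
\end{definition}

\subsection{Results}
The main theorem contains \cite[Theorems 0.8, 0.9 and 0.12]{HTWZ1} in
full. It also gives the Dixmier property of $A_\Omega$ and
$Q(A_\Omega)$, which is not stated there.

\begin{theorem}
\label{main}
Suppose $d\geq5$, and let $B$ be $A_\Omega$ or $P_{\Omega-\xi}$ with
$\xi\in\kk$. The injective Poisson homomorphisms $B\to Q(B)$ are
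exactly the substitutions $x\mapsto Mx$ with $M\in G(B)$. Moreover,
the following hold.
\begin{enumerate}
\item[(1)]
{\rm(Dixmier property)} Every injective Poisson endomorphism of $B$
or of $Q(B)$ is bijective.
\item[(2)]
$\Aut_{Poi}(Q(B))=\Aut_{Poi}(B)\cong G(B)$.
\item[(3)]
$\Aut_{Poi}(A_\Omega)=\Aut_{Poi}(P_\Omega)$ via reduction modulo
$\Omega$, and all these automorphisms are graded.
\item[(4)]
$|G_\Omega|\leq 42\,d\,(d-3)^2$.
\end{enumerate}
\end{theorem}

The whole proof is in Sections \ref{sec1} and \ref{sec2}. It uses
textbook facts on normal rings and plane curves, with Hurwitz's bound
needed only for part (4).

\subsection{More applications}
Section \ref{sec3} gives short proofs of the other four theorems in
the introduction of \cite{HTWZ1}, numbered 0.4, 0.7, 0.10 and 0.11
there. They are not needed for Theorem \ref{main}. The terms below
are explained in Definitions \ref{defadm} and \ref{defval}.

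\begin{theorem}[Theorems \ref{grading} and \ref{filtration}]
If $d\geq4$, then $P_\Omega$ has exactly one admissible grading, and
each $P_{\Omega-\xi}$ has exactly one admissible filtration.
\end{theorem}

\begin{theorem}[Theorems \ref{torus} and \ref{cubic}]
The fraction field of a Poisson simple torus has depth $0$ and width
$1$. If $d=3$, the same holds for $Q(P_\Omega)$, while
$Q(P_{\Omega-\xi})$ has depth $1$ and width $1$ for $\xi\neq0$.
\end{theorem}

\subsection{Relation to earlier work}
Several ingredients come from \cite{HTWZ1}, although we assume no
result of that paper. The use of height one primes is in its Theorem
4.3, and the comparison of the orders of the two sides of
$\{x_i,x_j\}=\Omega_k$ is in its Lemma 4.8. Its Lemma 7.6 uses the
isolated singularity to remove constant terms, its Lemma 7.8 has the
equation defining $G_\Omega$, and our count in part (4) is the one in
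its Theorem 8.2.

The simplification comes from solving \eqref{Etriple} in the target,
with its given degree, instead of pulling valuations back to the
source and identifying them. This removes two parts of the earlier
proof.
\begin{enumerate}
\item[(1)]
Linearity on $P_{\Omega-\xi}$ is deduced in \cite{HTWZ1} from a
uniqueness theorem for valuations, which rests on induced filtrations
and a comparison of Gelfand--Kirillov dimensions
\cite[Lemmas 2.8, 2.9, 2.11 and 4.8(4)]{HTWZ1}. The later proofs in
\cite{HNTWWZ, Na} also use this uniqueness. Here one comparison of
leading forms suffices.
\item[(2)]
The algebra $A_\Omega$ needs a further argument in
\cite[Theorem 8.2 and Lemmas 7.9, 8.3]{HTWZ1}. It lifts automorphisms
from $P_\Omega$, specializes to every $P_{\Omega-\xi}$, and invokes
the computation of the Poisson center \cite{UZ} and the exactness of
a Koszul complex \cite{Pi}. Since \eqref{Etriple} does not involve the
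relation $\Omega=\xi$, we need no separate argument for $A_\Omega$.
\end{enumerate}

\section{Preliminaries}
\label{sec1}

This section collects standard facts about Construction \ref{con}.
The hypothesis on $\Omega$ enters only through the first lemma.

\begin{lemma}
\label{crit}
Let $R$ be a domain and $u\in R^3$. If $\Omega_k(u)=0$ for all $k$,
then $u=0$.
\end{lemma}

\begin{proof}
The graded algebra $A/(\Omega_1,\Omega_2,\Omega_3)$ is
finite-dimensional, so a power of each $x_i$ lies in
$(\Omega_1,\Omega_2,\Omega_3)$. Hence each $u_i$ is nilpotent.
\end{proof}

\begin{definition}
\label{defadm}
Let $B$ be a Poisson algebra.
\begin{enumerate}
\item[(1)]
An {\it admissible filtration} is a chain of subspaces
$\kk=F_0\subseteq F_1\subseteq\cdots$ with union $B$ such that
$$F_mF_n\subseteq F_{m+n},\qquad \{F_m,F_n\}\subseteq F_{m+n+d-3},$$
and $\gr_F B:=\bigoplus_{n\geq0}F_n/F_{n-1}$ is a domain, where
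$F_{-1}=0$.
\item[(2)]
An algebra grading $B=\bigoplus_{n\geq0}B_n$ is {\it admissible} if
$B$ is a domain, $B_0=\kk$, and $\{B_m,B_n\}\subseteq B_{m+n+d-3}$.
\end{enumerate}
\end{definition}

The usual grading of $A_\Omega$ is admissible. The {\it standard
filtration} of $A_\Omega$ or $P_{\Omega-\xi}$ has as its $n$th term
the image of the polynomials of degree at most $n$.

\begin{lemma}
\label{basic}
Let $B$ be $A_\Omega$ or $P_{\Omega-\xi}$. Then the standard
filtration is admissible, and $B$ is a noetherian normal domain.
\end{lemma}

\begin{proof}
This is clear for $A_\Omega$, so let $B=P_{\Omega-\xi}$. The form
$\Omega$ is irreducible over $\overline{\kk}$: otherwise two
complementary factors would have a common nonzero zero, contrary to
Lemma \ref{crit}. The leading forms of the multiples of $\Omega-\xi$
are the homogeneous multiples of $\Omega$. So $\gr_F B=A/(\Omega)$ is
a domain, and therefore so is $B$. The remaining conditions on the
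filtration are inherited from $A_\Omega$.

By Lemma \ref{crit} and the Jacobian criterion, the surface
$\Omega=\xi$ is regular away from the origin. A hypersurface that is
regular in codimension one is normal, by Serre's criterion
\cite[Theorem 23.8]{Ma}.
\end{proof}

\section{Automorphism problem and Dixmier property}
\label{sec2}

In this section we prove Theorem \ref{main}. The first lemma excludes
poles, and the second excludes terms of degree other than one.

\begin{lemma}
\label{poles}
Suppose $d\geq5$, and let $B$ be a noetherian normal Poisson domain.
Then every $\Omega$-triple $f$ in $Q(B)$ has its entries in $B$.
\end{lemma}

\begin{proof}
The localizations $B_\fp$ at the height one primes are discrete
valuation rings with intersection $B$
\cite[Theorems 11.2 and 11.5]{Ma}. They are closed under the bracket,
by the quotient rule
\begin{equation}
\label{Equot}\tag{E2.1.1}
h^3\{a/h,\,b/h\}=h\{a,b\}+a\{b,h\}+b\{h,a\}.
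\end{equation}
Suppose that some entry of $f$ has a pole at $\fp$, and let $f_l$ have
the pole of highest order. Put $h=1/f_l$ and $g=hf$. Then
$h\in\fp B_\fp$, all entries of $g$ lie in $B_\fp$, and $g_l=1$.
Multiplying \eqref{Etriple} by $h^{d-1}$ gives
$$\Omega_k(g)=h^{d-4}
\bigl(h\{g_i,g_j\}+g_i\{g_j,h\}+g_j\{h,g_i\}\bigr)\in\fp B_\fp.$$
So the image of $g$ over the field $B_\fp/\fp B_\fp$ is a nonzero
common zero of the $\Omega_k$. This contradicts Lemma \ref{crit}.
\end{proof}

\begin{lemma}
\label{degree}
Suppose $d\geq4$, and let $f$ be an $\Omega$-triple in a Poisson
algebra $B$.
\begin{enumerate}
\item[(1)]
For any admissible filtration $F$ of $B$, the entries of $f$ lie in
$F_1$.
\item[(2)]
For any admissible grading of $B$, the entries of $f$ lie in $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m\geq0$ be least such that $F_m$ contains all entries of $f$,
and suppose $m\geq2$. The image $u$ of $f$ in $(F_m/F_{m-1})^3$ is
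nonzero. We have
$$\Omega_k(f)=\{f_i,f_j\}\in F_{2m+d-3}
\qquad\text{and}\qquad 2m+d-3<(d-1)m,$$
the latter because $(d-3)(m-1)>0$. Hence $\Omega_k(u)$, which is the
class of $\Omega_k(f)$ in degree $(d-1)m$, is zero in the domain
$\gr_FB$ for all $k$. This contradicts Lemma \ref{crit}.

(2) Part (1), applied to $F_n=B_0\oplus\cdots\oplus B_n$, gives
$f=c+\ell$ with $c\in\kk^3$ and $\ell\in(B_1)^3$. The degree zero part
of \eqref{Etriple} reads $0=\Omega_k(c)$. So $c=0$ by Lemma
\ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi:B\to Q(B)$ be an injective Poisson homomorphism. Then
$\phi(x)$ is an $\Omega$-triple. By Lemmas \ref{basic}, \ref{poles}
and \ref{degree}(1), it is represented by a triple $f$ of polynomials
of degree at most one. For this $f$, both sides of \eqref{Etriple}
have degree less than $d$, and $A\to B$ is injective on polynomials of
degree less than $d$. So $f$ is an $\Omega$-triple in $A_\Omega$. By
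Lemma \ref{degree}(2), $f=Mx$ for a matrix $M$ over $\kk$, and $M$ is
invertible because $\phi$ is injective.

For any invertible $M$ with rows $m_1,m_2,m_3$, we have
$\{(Mx)_i,(Mx)_j\}=(m_i\times m_j)\cdot\nabla\Omega$, and
$m_i\times m_j$ is the $k$th row of $\det(M)(M^{T})^{-1}$. Thus $Mx$
is an $\Omega$-triple in $A_\Omega$ if and only if
$$\det(M)\,\nabla\Omega(x)=M^{T}(\nabla\Omega)(Mx).$$
The right side is the gradient of the form $\Omega(Mx)$, so the
condition says that $M\in G_\Omega$. If $B=P_{\Omega-\xi}$, applying
$\phi$ to $\Omega(x)=\xi$ also gives $\det(M)\xi=\xi$. In every case
$M\in G(B)$.

Conversely, each $M\in G(B)$ defines a Poisson automorphism of
$A_\Omega$. If $B=P_{\Omega-\xi}$, it sends $\Omega-\xi$ to
$\det(M)(\Omega-\xi)$. So it induces Poisson automorphisms $\phi_M$ of
$B$ and of $Q(B)$. This proves the first assertion.

(1,2,3) An injective Poisson endomorphism of $B$ or $Q(B)$ is
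determined by the map $B\to Q(B)$ that it induces. Hence it is
$\phi_M$ for a unique $M\in G(B)$. All three parts follow, the group
isomorphism being $\phi_M\mapsto M^{-1}$.

(4) By Lemma \ref{crit}, the plane curve $C:\Omega=0$ over
$\overline{\kk}$ is smooth. Its genus $\gamma$ satisfies
$\gamma-1=d(d-3)/2$. Hurwitz's theorem says that a smooth projective
curve of genus $\gamma\geq2$ in characteristic zero has at most
$84(\gamma-1)$ automorphisms (\cite{Hu}; see
\cite[Exercise IV.2.5]{Ha}). So $|\Aut(C)|\leq42d(d-3)$.

If $M\in G_\Omega$ acts trivially on $C$, then the irreducible cone
over $C$ lies in one eigenspace of $M$. As $C$ is not a line, $M$ is a
scalar $\lambda$, and $M\in G_\Omega$ gives $\lambda^{d-3}=1$. So the
kernel of $G_\Omega\to\Aut(C)$ has order at most $d-3$.
\end{proof}

\begin{remark}
The case $d=4$ is raised after \cite[Theorem 0.12]{HTWZ1}. Only Lemma
\ref{poles} needs $d\geq5$, so the assertions of Theorem \ref{main}
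that do not involve $Q(B)$ hold for $d=4$ as well. However,
$\Aut_{Poi}(Q(P_\Omega))\neq\Aut_{Poi}(P_\Omega)$ whenever $d=4$.

To see this, take $a=x_i$, $b=x_j$ and $h=1+x_3$ in \eqref{Equot}. The
right side is $\Omega_k$ for $k=1,2$, and it is $\Omega_3+4\Omega$ for
$k=3$. So $x/h$ is an $\Omega$-triple in $Q(P_\Omega)$, and
$\Omega(x/h)=0$. Thus $x\mapsto x/(1+x_3)$ is a Poisson isomorphism
$P_\Omega[(1-x_3)^{-1}]\to P_\Omega[(1+x_3)^{-1}]$, with inverse
$x\mapsto x/(1-x_3)$. The induced automorphism of $Q(P_\Omega)$ sends
$1-x_3$ to $(1+x_3)^{-1}\notin P_\Omega$.
\end{remark}

\section{Applications}
\label{sec3}

We now prove the remaining theorems of the introduction.

\subsection{Rigidity of grading}
After $n$ is replaced by $-n$, an admissible grading is a connected
Poisson $(d-3)$-grading in the sense of \cite{HTWZ1}. So the next
result contains \cite[Theorem 0.10]{HTWZ1}.

\begin{theorem}
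\label{grading}
Suppose $d\geq4$, and let $B$ be $A_\Omega$ or $P_\Omega$. The usual
grading $B=\bigoplus B_n$ is the only admissible one.
\end{theorem}

\begin{proof}
Let $B=\bigoplus B'_n$ be admissible. Lemma \ref{degree}(2) puts each
$x_i$ in $B'_1$, so $B_n\subseteq B'_n$ for all $n$. Both direct sums
are $B$, so these inclusions are equalities.
\end{proof}

\subsection{Rigidity of filtration}
We need one more lemma. Its proof is the independence argument of
\cite[Lemmas 1.6 and 4.8(4)]{HTWZ1}, stated for triples.

\begin{lemma}
\label{inj}
Let $u$ be a nonzero $\Omega$-triple in a Poisson domain $R$, with
$\Omega(u)=\xi\in\kk$. Then the homomorphism $P_{\Omega-\xi}\to R$,
$x\mapsto u$, is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{crit}, some $\{u_i,u_j\}$ is nonzero. If a polynomial
$p$ vanishes at $(u_i,u_j)$, then bracketing with $u_i$ and with $u_j$
shows that both partial derivatives of $p$ vanish there. By induction
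on the degree, $p=0$. So the image has transcendence degree at least
two, and it cannot be a proper quotient of the two-dimensional affine
domain $P_{\Omega-\xi}$.
\end{proof}

After $n$ is replaced by $-n$, the admissible filtrations are those
considered in \cite[Theorem 0.11]{HTWZ1}.

\begin{theorem}
\label{filtration}
Suppose $d\geq4$. The standard filtration $F$ is the only admissible
filtration of $B=P_{\Omega-\xi}$.
\end{theorem}

\begin{proof}
Let $F'$ be admissible. By Lemma \ref{degree}(1), each $x_i$ lies in
$F'_1$, so $F_n\subseteq F'_n$ for all $n$. The classes of the $x_i$
in $F'_1/\kk$ form a nonzero $\Omega$-triple $u$ for the induced
bracket of degree $d-3$ on $\gr_{F'}B$. Also $\Omega(u)=0$, since
$\xi\in F'_{d-1}$. By Lemma \ref{inj}, the natural map
$\gr_FB=P_\Omega\to\gr_{F'}B$ is injective. Hence
$F_n\setminus F_{n-1}\subseteq F'_n\setminus F'_{n-1}$ for all $n$,
and $F=F'$.
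\end{proof}

\subsection{Faithful valuations}
The last two results are about valuations themselves, so we recall
\cite[Definitions 0.1--0.3]{HTWZ1}.

\begin{definition}
\label{defval}
Let $K$ be a Poisson field with nonzero bracket.
\begin{enumerate}
\item[(1)]
A {\it Poisson valuation} is a valuation
$\nu:K\to\mathbb Z\cup\{\infty\}$, trivial on $\kk$, with
$\nu(\{a,b\})\geq\nu(a)+\nu(b)$. The subspaces $\{\nu\geq n\}$ define
an associated graded Poisson domain $\gr_\nu K$.
\item[(2)]
It is {\it faithful} if it is surjective and $Q(\gr_\nu K)$ has
nonzero bracket and the same transcendence degree as $K$. We write
$K\to L$ if $L\cong Q(\gr_\nu K)$ for some faithful $\nu$.
\item[(3)]
The {\it width} $\bfw(K)$ is the number of isomorphism classes of $L$
with $K\to L$. The {\it depth} $\bfd(K)$ is the supremum of the
lengths $n$ of chains $K=K_0\to\cdots\to K_n$ of pairwise
nonisomorphic Poisson fields.
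\end{enumerate}
\end{definition}

Let $K=Q(B)$ for a Poisson domain $B$. By \eqref{Equot}, a function on
$B$ satisfying the axioms in (1) extends to a Poisson valuation of
$K$. An example is the lowest degree function of a $\mathbb Z$-grading
with $\{B_m,B_n\}\subseteq B_{m+n}$, for which $\gr_\nu B\cong B$.
Since leading terms are multiplicative, $Q(\gr_\nu K)=Q(\gr_\nu B)$
for every $\nu$.

The next proof separates monomials by eigenvalues, a standard device
for Poisson ideals of tori (compare \cite[Lemma 1.2]{Va}).

\begin{theorem}
\label{torus}
Let $T=\kk[t_1^{\pm1},\dots,t_m^{\pm1}]$, with
$\{t_r,t_s\}=p_{rs}t_rt_s$ and $p_{rs}\in\kk$, be Poisson simple, and
let $K=Q(T)$. Then $Q(\gr_\nu K)\cong K$ for every Poisson valuation
$\nu$. Moreover, $\bfd(K)=0$ and $\bfw(K)=1$.
\end{theorem}

\begin{proof}
The operator $D_r=t_r^{-1}\{t_r,-\}$ does not lower $\nu$, and it
multiplies the monomial $t^a$ by $\lambda_r(a)=\sum_sp_{rs}a_s$. If
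$a\neq b$, then $\lambda_r(a)\neq\lambda_r(b)$ for some $r$. Otherwise
$t^{a-b}-1$ would be a nonzero central nonunit, contrary to
simplicity.

Let $t^a$ occur in $f\in T$. For each other monomial $t^b$ of $f$,
choose such an $r$. The product of the corresponding operators
$D_r-\lambda_r(b)$ sends $f$ to a nonzero scalar multiple of $t^a$, so
$\nu(t^a)\geq\nu(f)$. Therefore $\nu$ is the lowest degree function of
the grading $\deg t_r=\nu(t_r)$, and $\gr_\nu T\cong T$. The grading
with all $\deg t_r=1$ gives a faithful valuation, so $K\to L$ holds
exactly when $L\cong K$.
\end{proof}

The last theorem applies in particular to
$\Omega=x_1^3+x_2^3+x_3^3+\lambda x_1x_2x_3$ with $\lambda^3\neq-27$.
Its proof follows the cases of \cite[Theorems 3.8 and 3.11]{HTWZ1},
with Lemma \ref{inj} in place of induced filtrations.

\begin{theorem}
\label{cubic}
Suppose $d=3$, and let $K=Q(P_{\Omega-\xi})$. Then
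$Q(\gr_\nu K)\cong Q(P_\Omega)$ for every faithful valuation $\nu$.
\begin{enumerate}
\item[(1)]
If $\xi=0$, there are exactly two such $\nu$, and $\bfd(K)=0$,
$\bfw(K)=1$.
\item[(2)]
If $\xi\neq0$, there is exactly one such $\nu$, and
$\bfd(K)=\bfw(K)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $B=P_{\Omega-\xi}$. Let $\nu_-$ be minus the degree for the
standard filtration. If $\xi=0$, let $\nu_+$ be the lowest degree
function of the usual grading. In both cases the associated graded
algebra of $B$ is $P_\Omega$, so these valuations are faithful.

Let $\nu$ be any faithful valuation, and put $a=\min_i\nu(x_i)$. Since
the $\Omega_k$ are quadratic, the classes of the $x_i$ in degree $a$
form a nonzero $\Omega$-triple $u$ in $\gr_\nu K$. If $a=0$, then
$\Omega(u)=\xi$, and Lemma \ref{inj} shows that $\nu$ vanishes on
$B\setminus\{0\}$. This is impossible, so $a\neq0$. If $\xi\neq0$,
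then $0=\nu(\Omega(x))\geq3a$, so $a<0$. For every $\xi$, it follows
that $\Omega(u)$, the class of $\xi$ in degree $3a$, is zero.

By Lemma \ref{inj}, $\nu(p(x))=an$ for each form $p\notin(\Omega)$ of
degree $n$. Every nonzero element of $B$ is a sum of such forms of
distinct degrees, as one sees by replacing $\Omega$ with $\xi$ from
the top degree down. Hence $\nu=|a|\nu_-$ if $a<0$, and $\nu=a\nu_+$
if $a>0$. Surjectivity forces $|a|=1$.

This determines the faithful valuations. Their numbers show that the
fields in (1) and (2) are not isomorphic. All arrows from either field
end at $Q(P_\Omega)$, which gives the stated depths and widths.
\end{proof}

\end{document}
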